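\documentclass[prd,nofootinbib,preprint,10pt]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GeV}{\;\mathrm{GeV}}
\newcommand{\eV}{\;\mathrm{eV}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sla}[1]{#1\!\!\!/}

\begin{document}

\title{A QCD Bound on the Photon Coupling of Hidden $\mathbf{b\bar b}$ Tetraquarks
and its Consequences for the $\mathbf{R_b}$ Energy Scan}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive in QCD an upper limit on the coupling of a photon to the light quarks of a
hidden-bottom state with $J^{PC}=1^{--}$. At leading order this coupling is a single
colour-octet four-quark operator, and we prove that its Euclidean correlator is bounded by
the $\Upsilon\pi$ correlator. The result is a limit on the summed isovector electronic
widths of such states in terms of the measured $\Upsilon(nS)$ widths and the pion decay
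constant, with no assumption about their internal structure. At leading order in
$\alpha_s(m_b)$, $1/m_b$ and $1/N_c$, the limit is 0.025 eV at 10.90 GeV and stays below
0.08 eV up to 11.20 GeV. A perturbative sum rule gives about $10^{-4}$ eV. For the doublet
of tetraquarks with point-like diquark charges proposed by Ali, Hambrock, Ahmed and Aslam,
the two electronic widths must add up to less than 0.03 eV. This is to be compared with the
170 eV originally obtained, and it is 300 times below the limit set by Belle. We also find
that the $\Upsilon(10753)$ has to be produced by the $b$-quark current. Production of
isoscalar tetraquarks through mixing with bottomonium is not restricted by our limit.
\end{abstract}

\maketitle

\section{Introduction}

The energy scans carried out by BaBar~\cite{BaBar} and Belle~\cite{Santel} above the
open-bottom threshold show more structure in
$R_b=\sigma(e^+e^-\to b\bar b)/\sigma(e^+e^-\to\mu^+\mu^-)$ than the $\Upsilon(5S)$ and
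$\Upsilon(6S)$ alone would give. The same energy region has yielded the charged states
$Z_b(10610)$ and $Z_b(10650)$~\cite{Zb} and an additional vector state, the
$\Upsilon(10753)$~\cite{Mizuk}. The latter has been interpreted as a mixture of $S$- and
$D$-wave bottomonia, as a hybrid and as a tetraquark (see~\cite{Review,BOEFT} for recent
accounts). What an $e^+e^-$ experiment can say about any of these possibilities depends on
the electronic width $\Gamma_{ee}$ of the state.

The case for vector tetraquarks in the $R_b$-scan was made by Ali, Hambrock, Ahmed and
Aslam~\cite{AHAA}. They described the BaBar data with two diquark-antidiquark states,
$Y_{[b,l]}$ and $Y_{[b,h]}$, which are mixtures of $[bu][\bar b\bar u]$ and
$[bd][\bar b\bar d]$ with masses near 10.90 GeV and total widths of 28 MeV. Coupling the
photon to point-like diquarks of charges $+1/3$ and $-2/3$, they obtained
$\Gamma_{ee}=0.09\pm0.03$ keV and $0.08\pm0.03$ keV. Point-like diquarks were also used in
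the subsequent analyses of the exclusive channels~\cite{Later}. Belle did not confirm the
structure and set the limit $\Gamma_{ee}<9$ eV at 90\% C.L.~\cite{Santel}. To our knowledge,
this remains the best limit on the doublet. It comes from a fit at one mass and leaves open
whether the production mechanism operates elsewhere.

More recent work has centred on the $\Upsilon(10753)$. Breit-Wigner fits to $R_b$ give
electronic widths between 10.7 and 394 eV, depending on the solution~\cite{Dong}, and a
$K$-matrix analysis gives 4 to 100 eV~\cite{HMS}. Ali, Maiani, Parkhomenko and
Wang~\cite{AMPW} treat this state as an isoscalar tetraquark and take it to be produced
through an admixture of the $\Upsilon(5S)$. On the other hand, photon vertices which depend
on the light-quark flavour continue to be used in molecular models~\cite{LCH}. The Zweig
rule suggests that the light-quark current is unimportant. In studies of $B\bar B$
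production it is either omitted~\cite{Dubynskiy} or absorbed in a free
parameter~\cite{KMM}. We know of no quantitative limit on its contribution to the electronic
width of a tetraquark.

In this paper, we derive such a limit. We first express the hidden-bottom part of the
isovector current as an operator of non-relativistic QCD (NRQCD)~\cite{BBL} (Section II).
We then show that the correlator of this operator cannot exceed a known multiple of the
$\Upsilon\pi$ correlator (Section III). This gives our main result,
\begin{equation}
\Gamma_1\le\left[\frac{2\pi\alpha_s}{c_v\,m_b^3}\right]^2 C_\pi(\tau)
\sum_n\frac{M_n^2}{M^2}\,\Gamma_{ee}(nS)\,e^{(M-M_n)\tau}.
\label{main}
\end{equation}
Here $\Gamma_1$ is the summed isovector electronic width of any set of hidden-bottom states
with mean mass $M$. The sum on the right runs over the measured $\Upsilon$ spectrum,
$C_\pi(\tau)$ is the light-quark pseudoscalar correlator at a Euclidean distance
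$\tau\gg1/m_b$, and $c_v=1+O(\alpha_s)$ is the NRQCD coefficient of the $b$-quark current.
No potential, diquark mass or wave function enters. The inequality between the correlators
is exact for the leading operator in leading-order NRQCD. The factorised form (\ref{main})
neglects, in addition, terms of relative order $1/N_c^2$.

The tools we use have a long history. Correlator inequalities based on the positivity of the
Euclidean measure are due to Weingarten and Witten~\cite{Weingarten}, and have been applied
to the masses of heavy-quark and four-quark systems~\cite{Ineq}. Bounding a coupling by
dropping positive terms from a spectral sum is familiar from QCD sum rules~\cite{Novikov}.
The new elements here are the inequality for the octet operator and the resulting limit on
electronic widths. We check the normalisation against the perturbative rate for
$\gamma^*\to q\bar q\,b\bar b$ of Hoang, Je\.zabek, K\"uhn and Teubner~\cite{HJKT}, from
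which we also obtain a second, perturbative bound (Section IV). Finally, we apply the
results to the doublet at 10.90 GeV and to the $\Upsilon(10753)$ (Section V).

\section{Coupling of the light-quark current to hidden $b\bar b$ states}

The electromagnetic current consists of the $b$-quark current $e_b\,\bar b\gamma^\mu b$,
the isovector current
\begin{equation}
J_1^\mu=\tfrac12\left(\bar u\gamma^\mu u-\bar d\gamma^\mu d\right),
\end{equation}
and isoscalar currents of the other flavours. We concentrate on $J_1^\mu$ and return to the
isoscalar light-quark currents at the end of Section III.

\subsection{Electronic widths and the Euclidean correlator}

Let $W=\sqrt s$, and let $R_1(W)\ge0$ be the $R$-ratio which $J_1^\mu$ alone would give for
final states containing a $b\bar b$ pair. A narrow vector state of mass $M$ contributes
$(9\pi/2\alpha^2)\,\Gamma_{ee}\,\delta(W-M)$ to an $R$-ratio. For any energy interval $I$,
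we therefore define the isovector electronic width and its mean mass by
\begin{equation}
\Gamma_1=\frac{2\alpha^2}{9\pi}\int_I dW\,R_1(W),\qquad
M=\frac{\int_I dW\,W R_1(W)}{\int_I dW\,R_1(W)} .
\label{defG}
\end{equation}
For narrow states, $\Gamma_1$ is the sum of their partial widths into $e^+e^-$ through
$J_1^\mu$. The definition applies equally to broad or interfering states and to the
continuum.

The hidden-bottom part of the current correlator has the spectral representation
\begin{equation}
C_1(\tau)=\frac13\sum_{i=1}^3\int d^3x\,
\langle J_1^i(\mathbf x,\tau)J_1^{i\dagger}(0)\rangle_{b\bar b}
=\frac1{12\pi^2}\int dW\,W^2R_1(W)\,e^{-W\tau}.
\label{spectral}
\end{equation}
This part is well defined in NRQCD, where the numbers of $b$ quarks and antiquarks are
separately conserved. They change only through annihilation, whose rate is negligible
compared with $1/\tau$. We restrict the integral in (\ref{spectral}) to $I$. The function
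$W^2e^{-W\tau}$ is convex for $W\tau>2+\sqrt2$, so Jensen's inequality gives
\begin{equation}
\Gamma_1\le\frac{8\pi\alpha^2}{3M^2}\,e^{M\tau}\,C_1(\tau).
\label{jensen}
\end{equation}

\subsection{The short-distance operator}

A light-quark current can create a $b\bar b$ pair only through gluons with a total
invariant mass of about $2m_b$ or more. It is therefore represented in NRQCD by local
operators. An isovector operator must contain a light-quark bilinear as well as the heavy
pair, and so has dimension six or higher.

At tree level there are two diagrams, in which a gluon of momentum $P=p+\bar p$ is emitted
by the light quark or by the light antiquark. Up to an overall phase, the amplitude for
$\bar q\gamma^iq\to q(k)\,\bar q(\bar k)\,b(p)\,\bar b(\bar p)$ is
\begin{equation}
\frac{g^2}{P^2}\,\big[\bar u(p)\gamma_\nu T^av(\bar p)\big]\;
\bar u(k)\,T^a\left[\frac{\gamma^\nu(\sla k+\sla P)\gamma^i}{(k+P)^2}
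-\frac{\gamma^i(\sla{\bar k}+\sla P)\gamma^\nu}{(\bar k+P)^2}\right]v(\bar k).
\label{tree}
\end{equation}
At leading power we set $k=\bar k=0$ and $P=(2m_b,\mathbf 0)$ in the propagators. The heavy
current then has only spatial components $\nu=j$ and becomes $\psi^\dagger\sigma^jT^a\chi$,
as in colour-octet quarkonium production~\cite{BF}. Here $\psi$ and $\chi$ are the
two-component heavy quark and antiquark fields. The Dirac structure is
\begin{equation}
\gamma^j\gamma^0\gamma^i-\gamma^i\gamma^0\gamma^j=-2i\,\epsilon^{ijk}\gamma^k\gamma_5 ,
\end{equation}
and the propagators supply the factor $g^2\,2m_b/(2m_b)^4$. Again up to a phase, we obtain
\begin{equation}
J_1^i\to\frac c2\left(O_u^i-O_d^i\right)+\mathrm{h.c.},\qquad
O_q^i=\epsilon^{ijk}\big(\chi^\dagger\sigma^jT^a\psi\big)
\big(\bar q\gamma^k\gamma_5T^aq\big),\qquad
c=\frac{\pi\alpha_s}{m_b^3}.
\label{operator}
\end{equation}
The coefficient $c$ is calculated in perturbation theory at the scale $m_b$. All soft
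interactions, including binding and rescattering, are contained in the matrix elements of
$O_q^i$.

\section{A non-perturbative bound on the electronic widths}

\subsection{The correlator inequality}

We use the Euclidean path integral, with a cut-off of order $m_b$, and denote the average
over gauge fields by $\langle\cdots\rangle_A$. The measure is positive, as it is built from
the gluon action and the determinants of vector-like quarks with positive
masses~\cite{Weingarten}. We set $m_u=m_d$. Isospin breaking changes $C_1(\tau)$ only by a
small relative amount, and Eq.~(\ref{jensen}) does not rely on isospin symmetry.

In a fixed gauge field, let $S$ be the light-quark propagator from $0$ to
$x=(\mathbf x,\tau)$. The propagator in the opposite direction is
$\gamma_5S^\dagger\gamma_5$. Let $\cG$ be the $b$-quark propagator between the same points,
including its rest energy. At leading order in NRQCD it is independent of spin, and hence a
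$3\times3$ colour matrix. The $\bar b$ line contributes $\cG^\dagger$~\cite{TL}.

Contractions in which a light quark returns to its own vertex cancel in $O_u^i-O_d^i$. The
remaining contraction occurs once for each flavour. Using
$\tr(\sigma^j\sigma^l)=2\delta^{jl}$ and $\epsilon^{ijk}\epsilon^{ijm}=2\delta^{km}$, we find
\begin{equation}
C_1(\tau)=-\frac{2c^2}{3}\int d^3x\sum_{k=1}^3
\Big\langle\tr\big[T^a\cG\,T^b\cG^\dagger\big]\;
\tr\big[\gamma_kT^aS\,\gamma_kT^bS^\dagger\big]\Big\rangle_A ,
\label{wick}
\end{equation}
where the $\gamma_k$ are Hermitian Euclidean Dirac matrices. The two traces combine into a
single trace over the product of the heavy colour, light colour and Dirac spaces:
\begin{equation}
\tr\big[T^a\cG\,T^b\cG^\dagger\big]\;\tr\big[\gamma_kT^aS\,\gamma_kT^bS^\dagger\big]
=\Tr\big[V_kXV_kX^\dagger\big],\qquad X=\cG\otimes S,\quad V_k=T^a\otimes T^a\gamma_k .
\end{equation}
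The matrix $X$ propagates the diquark $[bq]$. The colour matrix $T^a\otimes T^a$ has the
eigenvalue $-2/3$ on the antitriplet and $+1/3$ on the sextet, while $\gamma_k$ has the
eigenvalues $\pm1$. Thus $V_k$ is Hermitian with operator norm $2/3$. Applying the
Cauchy-Schwarz inequality to $V_kX$ and $XV_k$ gives, for every gauge field,
\begin{equation}
\big|\Tr\big[V_kXV_kX^\dagger\big]\big|\le\frac49\,\Tr\big[XX^\dagger\big]
=\frac49\,\tr\big[\cG\cG^\dagger\big]\;\tr\big[SS^\dagger\big].
\label{CS}
\end{equation}
Since the measure is positive, the inequality survives the average. Summing over $k$, we get
\begin{equation}
C_1(\tau)\le\frac49\,c^2\,C_{\Upsilon\pi}(\tau),\qquad
C_{\Upsilon\pi}(\tau)=\int d^3x\,
\Big\langle2\,\tr\big[\cG\cG^\dagger\big]\;\tr\big[SS^\dagger\big]\Big\rangle_A .
\label{ineq}
\end{equation}
The function $C_{\Upsilon\pi}$ is exactly the correlator of the operator
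$(\chi^\dagger\sigma^3\psi)(\bar u\gamma_5d)$, the product of the interpolating fields of
the $\Upsilon$ and the pion. Equation~(\ref{ineq}) holds to all orders in the soft gluon
interactions and at every $\tau$.

\subsection{Expression in terms of measured quantities}

Both factors in $C_{\Upsilon\pi}$ are closed colour traces. Their average factorises up to
terms of relative order $1/N_c^2$~\cite{largeN}, which describe the weak interaction of a
pion with a compact bottomonium. The factors are
\begin{equation}
C_\Upsilon(x)=\big\langle2\,\tr[\cG\cG^\dagger]\big\rangle_A\ge0,\qquad
C_\pi(|x|)=\big\langle\tr[SS^\dagger]\big\rangle_A .
\end{equation}
By the K\"all\'en-Lehmann representation, $C_\pi$ is a positive superposition of free scalar
propagators, and so decreases with distance. As $|x|\ge\tau$, it follows that
\begin{equation}
C_{\Upsilon\pi}(\tau)\le C_\pi(\tau)\int d^3x\,C_\Upsilon(x)\;\big[1+O(1/N_c^2)\big].
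\label{fact}
\end{equation}
The $b$-quark current is $e_bc_v\,\chi^\dagger\sigma^i\psi+\mathrm{h.c.}$, with $e_b=-1/3$
and $c_v=1-8\alpha_s/(3\pi)$~\cite{BBL}. The analogue of Eq.~(\ref{spectral}) for this
current is
\begin{equation}
\int d^3x\,C_\Upsilon(x)=\frac9{c_v^2}\,\frac3{8\pi\alpha^2}
\sum_nM_n^2\,\Gamma_{ee}(nS)\,e^{-M_n\tau},
\label{ups}
\end{equation}
where the sum includes the $R_b$ continuum. Inserting Eqs.~(\ref{ineq}), (\ref{fact}) and
(\ref{ups}) into Eq.~(\ref{jensen}) yields Eq.~(\ref{main}). Only physical masses appear in
the exponent, so the ambiguity of the quark mass enters through the prefactor alone.

For the numerical values we take $m_b=4.8$ GeV and $\alpha_s(m_b)=0.22$. Using
$\alpha_s(2m_b)$, or setting $c_v=1$, would strengthen the limit. This gives
\begin{equation}
\left[\frac{2\pi\alpha_s}{c_v\,m_b^3}\right]^2=2.36\times10^{-4}\GeV^{-6}.
\label{pref}
\end{equation}
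We choose $\tau=4\GeV^{-1}\simeq0.8$ fm, where $C_\pi$ is dominated by the pion pole,
\begin{equation}
C_\pi^{\rm pole}(\tau)=G_\pi^2\,\frac{m_\pi K_1(m_\pi\tau)}{4\pi^2\tau},\qquad
G_\pi=\frac{f_\pi m_\pi^2}{m_u+m_d}.
\end{equation}
With $f_\pi=130$ MeV, $m_\pi=135$ MeV and $m_u+m_d\simeq5.6$ MeV at the scale
$m_b$~\cite{PDG}, we have $G_\pi=0.42\GeV^2$ and
$C_\pi^{\rm pole}=2.3\times10^{-4}\GeV^6$. A $\pi(1300)$ with a decay constant of about
3 MeV~\cite{MK} adds $0.2\times10^{-4}\GeV^6$. For comparison, the entire free-quark
correlator is $3/(\pi^4\tau^6)=0.08\times10^{-4}\GeV^6$. We allow $0.7\times10^{-4}\GeV^6$
for all excited states and use
\begin{equation}
C_\pi(4\GeV^{-1})=3.0\times10^{-4}\GeV^6 .
\label{Cpi}
\end{equation}
The terms of the sum in Eq.~(\ref{main}) are listed in Table~\ref{tabsum}. They add up to
343 keV at $M=10.90$ GeV, and 93\% of this comes from the $\Upsilon(1S)$. Multiplying by
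(\ref{pref}) and (\ref{Cpi}), we obtain
\begin{equation}
\Gamma_1\le0.0243\eV\times\left(\frac{10.90\GeV}{M}\right)^2
\exp\left[\frac{M-10.90\GeV}{0.25\GeV}\right].
\label{number}
\end{equation}
Values across the scan region are given in Table~\ref{tabbound}.

\begin{table}[tb]
\caption{Input masses and electronic widths~\cite{PDG}, and the terms
$(M_n/M)^2\,\Gamma_{ee}\,e^{(M-M_n)\tau}$ for $M=10.90$ GeV and $\tau=4\GeV^{-1}$. The
continuum is overestimated by taking $R_b=0.6$ above 10.6 GeV.}
\label{tabsum}
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
State & $M_n$ [GeV] & $\Gamma_{ee}$ [keV] & Term [keV]\\ \hline
$\Upsilon(1S)$ & 9.4604 & 1.340 & 319.8\\ \hline
$\Upsilon(2S)$ & 10.0234 & 0.612 & 17.2\\ \hline
$\Upsilon(3S)$ & 10.3551 & 0.443 & 3.5\\ \hline
$\Upsilon(4S)$ & 10.579 & 0.272 & 0.9\\ \hline
Continuum & & & 1.9\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[tb]
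\caption{Upper limits on the isovector electronic width $\Gamma_1$ in eV, as a function of
the mean mass $M$.}
\label{tabbound}
\begin{center}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
$M$ [GeV] & 10.58 & 10.75 & 10.90 & 11.00 & 11.20\\ \hline
Non-perturbative, Eq.~(\ref{number}) & 0.008 & 0.014 & 0.025 & 0.036 & 0.077\\ \hline
Perturbative, Eq.~(\ref{pertbound}), $n=10$ & $0.6\times10^{-4}$ & $0.8\times10^{-4}$ &
$1.1\times10^{-4}$ & $1.3\times10^{-4}$ & $1.9\times10^{-4}$\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

These are leading-order numbers. We have not calculated the $O(\alpha_s(m_b))$ corrections
to $c$, which include the dependence on the renormalisation scheme, the corrections from
higher orders of the heavy-quark expansion, or the $1/N_c^2$ term in Eq.~(\ref{fact}). The
conclusions of Section V concerning the doublet would be unchanged if these corrections
together raised the limit by an order of magnitude.

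The argument extends to the full light-quark current
$\sum_{q=u,d,s}e_q\,\bar q\gamma^\mu q$. In the flavour $SU(3)$ limit, the contractions in
which a quark returns to its own vertex are proportional to $(\sum e_q)^2=0$. The remaining
contraction is proportional to $\sum e_q^2=2/3$, instead of $1/2$ for $J_1^\mu$. The limits
in Table~\ref{tabbound}, multiplied by $4/3$, then apply to the light-quark contribution
for states of either isospin, including $[bs][\bar b\bar s]$. The charm current couples to
these states only through a closed loop, at higher order in $\alpha_s$.

\section{Perturbative spectral function and a second bound}

We now evaluate Eq.~(\ref{wick}) with free propagators. The heavy pair stays at
$|\mathbf x|\ll\tau$, so that
\begin{equation}
S=\frac{\gamma_4}{2\pi^2\tau^3},\qquad
\int d^3x\,|\cG|^2=\left(\frac{m_b}{4\pi\tau}\right)^{3/2}e^{-2m_b\tau},
\end{equation}
where unit colour matrices are understood. With $\tr[T^aT^b]\,\tr[T^aT^b]=2$ and
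$\tr[\gamma_k\gamma_4\gamma_k\gamma_4]=-4$ for each $k$, we find
\begin{equation}
C_1^{\rm free}(\tau)=\frac{\alpha_s^2\,e^{-2m_b\tau}}{2\pi^{7/2}\,m_b^{9/2}\,\tau^{15/2}} .
\label{free}
\end{equation}
This is one half of the free value of the right-hand side of Eq.~(\ref{ineq}). Hence the
constant $4/9$ in that inequality cannot be improved by more than a factor of two.
Inverting Eq.~(\ref{spectral}), with $\Gamma(15/2)=135135\sqrt\pi/128$, gives the threshold
behaviour
\begin{equation}
R_1\simeq\frac{64}{45045}\left(\frac{\alpha_s}{\pi}\right)^2
\left(\frac{W-2m_b}{m_b}\right)^{13/2}.
\label{threshold}
\end{equation}

The $O(\alpha_s^2)$ rate is known for all $W$ from Eqs.~(1) and (14) of Ref.~\cite{HJKT}.
The colour factor $2/3$ cancels the Born value $3/2$ of the isovector $R$-ratio. With
$L=\ln(W^2/4m_b^2)$ and $u=e^{-t}$, the result reads
\begin{eqnarray}
R_1&=&\left(\frac{\alpha_s}{\pi}\right)^2\frac13\int_0^Ldt\,
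\left(1+\tfrac12e^{t-L}\right)\sqrt{1-e^{t-L}}\;F(u),\label{HJKT}\\
F(u)&=&\tfrac12(1+u)^2\ln^2u+\tfrac12(3+4u+3u^2)\ln u+\tfrac52(1-u^2)\notag\\
&&-2(1+u)^2\left[\mathrm{Li}_2(-u)+\ln(1+u)\ln u+\tfrac12\zeta(2)\right].\notag
\end{eqnarray}
To bound it, we write $F=\frac12(1+u)^2\varphi(t)$. The square bracket vanishes at $t=0$
and has the $t$-derivative $\frac t2\left(1-\tanh\frac t2\right)$. Therefore
\begin{equation}
\varphi(t)=-3t+\frac{t}{2\cosh^2(t/2)}+5\tanh\frac t2+2\int_0^tdt'\,t'\tanh\frac{t'}2 .
\end{equation}
Setting $y=t/2$ and $h=\tanh y$, we have $\varphi(0)=0$ and
\begin{equation}
\frac{d\varphi}{dt}=h\left[3(y-h)+yh^2\right]\le2y^4=\frac{t^4}8 ,
\end{equation}
because $h\le y$ and $y-h\le y^3/3$. It follows that $F\le t^5/20$. The remaining factor in
the integrand of (\ref{HJKT}) is at most $\frac32\sqrt{L-t}$, and so
\begin{equation}
R_1\le\left(\frac{\alpha_s}{\pi}\right)^2\frac1{40}\int_0^Ldt\,t^5\sqrt{L-t}
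=\frac{64}{45045}\left(\frac{\alpha_s}{\pi}\right)^2L^{13/2}.
\label{allE}
\end{equation}
Each of these inequalities is saturated as $L\to0$, where $L\simeq(W-2m_b)/m_b$.
Equation~(\ref{allE}) thus reproduces Eq.~(\ref{threshold}) with the same coefficient. This
is an independent check of the operator (\ref{operator}) and of the normalisation of
Eq.~(\ref{wick}). Since $L\le(W-2m_b)/m_b$, it also shows that the relativistic corrections
to $R_1$ are negative at this order.

The moments of the perturbative spectral function obey
\begin{equation}
\int\frac{ds}{s^{n+1}}\,R_1\le\frac{3\sqrt\pi}{2}\left(\frac{\alpha_s}{\pi}\right)^2
\frac{n^{-15/2}}{(2m_b)^{2n}} .
\end{equation}
For the physical spectrum, Eq.~(\ref{defG}) and the convexity of $W^{-2n-1}$ show that the
same moment is at least $9\pi\Gamma_1/(\alpha^2M^{2n+1})$. Equating the physical and
perturbative moments, as usual in quarkonium sum rules~\cite{Novikov}, we obtain
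\begin{equation}
\Gamma_1\le\frac{\alpha^2\alpha_s^2\,M}{6\pi^{5/2}\,n^{15/2}}
\left(\frac{M}{2m_b}\right)^{2n}.
\label{pertbound}
\end{equation}
At $M=10.90$ GeV this is $5.5\times10^{-3}$ eV for $n=5$ and $1.1\times10^{-4}$ eV for
$n=10$. The $n$-th moment probes the distance $\tau\simeq n/m_b$. Adding the quark
condensate $-\langle\bar qq\rangle/12$ to $S$ in Eq.~(\ref{wick}) multiplies (\ref{free}) by
$1-(\pi^2\langle\bar qq\rangle\tau^3/6)^2$. For $\langle\bar qq\rangle=-(0.27\GeV)^3$, this
is a 9\% reduction at $n=10$. Radiative corrections and other condensates are not included
and may be sizeable. We therefore take Eq.~(\ref{pertbound}) as an indication that the true
widths lie well below the non-perturbative limit, and use only Eq.~(\ref{number}) in what
follows.

\section{Consequences for the $R_b$ energy scan and for the states at 10.90 and 10.75 GeV}

The mass eigenstates of Ref.~\cite{AHAA} are
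\begin{equation}
Y_{[b,l]}=\cos\theta\,Y_{[bu]}+\sin\theta\,Y_{[bd]},\qquad
Y_{[b,h]}=-\sin\theta\,Y_{[bu]}+\cos\theta\,Y_{[bd]} .
\end{equation}
Their electronic widths are $KQ_l^2$ and $KQ_h^2$, where $(Q_l,Q_h)$ is the pair of diquark
charges $(1/3,-2/3)$ rotated in the same way. The constant $K$ contains the wave function,
and the fit of Ref.~\cite{AHAA} gives $K\simeq0.30$ keV. The isovector parts of the two
charges are $(1/2,-1/2)$. A rotation preserves the sum of squares, so for every $\theta$
\begin{equation}
\Gamma_{ee}(Y_{[b,l]})+\Gamma_{ee}(Y_{[b,h]})=\frac59K,\qquad\Gamma_1=\frac12K .
\end{equation}
The fit thus requires $\Gamma_1\simeq150$ eV, which exceeds the limit (\ref{number}) by a
factor of about 6000. To allow for the total width of 28 MeV, we choose for $I$ the
interval $10.90\pm0.15$ GeV, which holds 94\% of the area of a Breit-Wigner peak. We find
\begin{equation}
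\Gamma_{ee}(Y_{[b,l]})+\Gamma_{ee}(Y_{[b,h]})\le\frac{10}9\,\frac{0.025\eV}{0.94}<0.03\eV .
\label{doublet}
\end{equation}
This is 300 times below the Belle limit of 9 eV~\cite{Santel}. It is independent of the
mixing angle, the diquark spins and the wave function. It holds for any normalisation $K$,
and hence also for the later versions of the model~\cite{Later}. For a doublet of similar
width anywhere else in the scan region, Table~\ref{tabbound} gives less than 0.1 eV.

A larger electronic width has to come from the $b$-quark current, which does not
distinguish $Y_{[bu]}$ from $Y_{[bd]}$. If $\Gamma_0$ is the electronic width of the
isoscalar combination, then
\begin{equation}
\Gamma_{ee}(Y_{[b,l]})=\frac{\Gamma_0}2\,(1+\sin2\theta),\qquad
\Gamma_{ee}(Y_{[b,h]})=\frac{\Gamma_0}2\,(1-\sin2\theta).
\label{iso}
\end{equation}
By the triangle inequality, the light quarks shift each $\sqrt{\Gamma_{ee}}$ by less than
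$0.2\;\mathrm{eV}^{1/2}$. The ratio of the two widths fitted in Ref.~\cite{AHAA},
$1.07\pm0.05$, would then correspond to $\theta\simeq1^\circ$ instead of $-19^\circ$.

Such a doublet would also appear in $R_b$ as a single resonance. Let $z_0$ and $z_1$ be the
complex masses of the isoscalar and isovector combinations, and let $\varepsilon$ be the
isospin-breaking matrix element between them. The correlator of the $b$-quark current
involves the isoscalar element of the propagator,
\begin{equation}
\frac1{z_0-W-\varepsilon^2/(z_1-W)}
=\frac1{z_0-W}\left[1+\frac{\varepsilon^2}{(z_l-W)(z_h-W)}\right],
\end{equation}
where $z_l$ and $z_h$ are the two poles. If both have the width $\Gamma$, the second term in
the bracket is at most $4|\varepsilon|^2/\Gamma^2$ in magnitude for real $W$. With the
values $2|\varepsilon|\simeq7$ MeV and $\Gamma=28$ MeV of Ref.~\cite{AHAA}, this is 6\%,
however fine the energy steps of the scan.

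For the $\Upsilon(10753)$, the full light-quark current contributes at most
$\frac43\times0.014\eV\simeq0.02$ eV. The products
$\Gamma_{ee}\times\mathcal B(\Upsilon(nS)\pi^+\pi^-)$ measured by Belle already add up to
about 0.9 eV at the lower ends of their ranges~\cite{Mizuk,AMPW}. The state must therefore
couple to the $b$-quark current, whatever its dominant component may be. The light quarks
supply at most 7\% of the production amplitude for the smallest electronic width in
Ref.~\cite{HMS}, and about 4\% for the smallest one in Ref.~\cite{Dong}. Production through
a $b\bar b$ component, which is the starting point of Ref.~\cite{AMPW}, thus follows from
QCD to this accuracy. An isovector partner of the $\Upsilon(10753)$ has a direct electronic
width below 0.014 eV, and can acquire a larger one only through isospin mixing. The same
limits apply to hadronic molecules, for which they restrict the light-quark part of the
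photon vertices used in meson-loop calculations.

In conclusion, we have replaced the point-like diquark model of the photon coupling by a
QCD inequality which holds for hidden $b\bar b$ states of any structure. At leading order,
their summed isovector electronic width is below 0.08 eV throughout the region scanned by
BaBar and Belle. For the doublet proposed at 10.90 GeV, with its original couplings, the
limit improves from 9 eV to 0.03 eV. We have not bounded the coupling of an isoscalar
tetraquark to the $b$-quark current, which arises from mixing with bottomonium, and there
the experimental limits remain the only constraint. A one-loop calculation of $c$ and a
lattice calculation of the correlator (\ref{wick}), which has no disconnected light-quark
diagrams, would sharpen the limits given here.

\begin{thebibliography}{99}

\bibitem{BaBar} B.~Aubert {\it et al.} [BaBar Collaboration],
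Phys.\ Rev.\ Lett.\ {\bf 102}, 012001 (2009).

\bibitem{Santel} D.~Santel {\it et al.} [Belle Collaboration],
Phys.\ Rev.\ D {\bf 93}, 011101 (2016) [arXiv:1501.01137].

\bibitem{Zb} A.~Bondar {\it et al.} [Belle Collaboration],
Phys.\ Rev.\ Lett.\ {\bf 108}, 122001 (2012).

\bibitem{Mizuk} R.~Mizuk {\it et al.} [Belle Collaboration],
JHEP {\bf 1910}, 220 (2019) [arXiv:1905.05521].

\bibitem{Review} X.~Dai, S.~Jia, A.~Nefediev, J.~Nieves, C.~Shen and L.~Zhang,
arXiv:2603.09315.

\bibitem{BOEFT} N.~Brambilla, R.~Bruschini, A.~Mohapatra, F.-Z.~Peng and T.~Scirpa,
arXiv:2608.04105.

\bibitem{AHAA} A.~Ali, C.~Hambrock, I.~Ahmed and M.~J.~Aslam,
Phys.\ Lett.\ B {\bf 684}, 28 (2010) [arXiv:0911.2787].

\bibitem{Later} A.~Ali, C.~Hambrock and M.~J.~Aslam,
Phys.\ Rev.\ Lett.\ {\bf 104}, 162001 (2010); Erratum {\bf 107}, 049903 (2011);
A.~Ali, C.~Hambrock and S.~Mishima, Phys.\ Rev.\ Lett.\ {\bf 106}, 092002 (2011).

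\bibitem{Dong} X.-K.~Dong, X.-H.~Mo, P.~Wang and C.-Z.~Yuan,
Chin.\ Phys.\ C {\bf 44}, 083001 (2020) [arXiv:2002.09838].

\bibitem{HMS} N.~H\"usken, R.~E.~Mitchell and E.~S.~Swanson,
Phys.\ Rev.\ D {\bf 106}, 094013 (2022) [arXiv:2204.11915].

\bibitem{AMPW} A.~Ali, L.~Maiani, A.~Ya.~Parkhomenko and W.~Wang,
Phys.\ Lett.\ B {\bf 802}, 135217 (2020) [arXiv:1910.07671].

\bibitem{LCH} Q.~Lu, C.~Cheng and Y.~Huang, arXiv:2602.00502.

\bibitem{Dubynskiy} S.~Dubynskiy, A.~Le Yaouanc, L.~Oliver, J.-C.~Raynal and
M.~B.~Voloshin, Phys.\ Rev.\ D {\bf 75}, 113001 (2007) [arXiv:0704.0293].

\bibitem{KMM} R.~Kaiser, A.~V.~Manohar and T.~Mehen,
Phys.\ Rev.\ Lett.\ {\bf 90}, 142001 (2003) [hep-ph/0208194].

\bibitem{BBL} G.~T.~Bodwin, E.~Braaten and G.~P.~Lepage,
Phys.\ Rev.\ D {\bf 51}, 1125 (1995); Erratum {\bf 55}, 5853 (1997).

\bibitem{Weingarten} D.~Weingarten, Phys.\ Rev.\ Lett.\ {\bf 51}, 1830 (1983);
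E.~Witten, Phys.\ Rev.\ Lett.\ {\bf 51}, 2351 (1983).

\bibitem{Ineq} Z.~Guralnik and A.~V.~Manohar, Phys.\ Lett.\ B {\bf 302}, 103 (1993)
[hep-ph/9212289]; S.~Nussinov and M.~A.~Lampert, Phys.\ Rept.\ {\bf 362}, 193 (2002)
[hep-ph/9911532]; S.~Nussinov, hep-ph/0306187.

\bibitem{Novikov} V.~A.~Novikov, L.~B.~Okun, M.~A.~Shifman, A.~I.~Vainshtein,
M.~B.~Voloshin and V.~I.~Zakharov, Phys.\ Rept.\ {\bf 41}, 1 (1978).

\bibitem{HJKT} A.~H.~Hoang, M.~Je\.zabek, J.~H.~K\"uhn and T.~Teubner,
Phys.\ Lett.\ B {\bf 338}, 330 (1994) [hep-ph/9407338].

\bibitem{BF} E.~Braaten and S.~Fleming, Phys.\ Rev.\ Lett.\ {\bf 74}, 3327 (1995).

\bibitem{TL} B.~A.~Thacker and G.~P.~Lepage, Phys.\ Rev.\ D {\bf 43}, 196 (1991).

\bibitem{largeN} G.~'t~Hooft, Nucl.\ Phys.\ B {\bf 72}, 461 (1974);
E.~Witten, Nucl.\ Phys.\ B {\bf 160}, 57 (1979).

\bibitem{PDG} S.~Navas {\it et al.} [Particle Data Group],
Phys.\ Rev.\ D {\bf 110}, 030001 (2024).

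\bibitem{MK} K.~Maltman and J.~Kambor, Phys.\ Rev.\ D {\bf 65}, 074013 (2002).

\end{thebibliography}

\end{document}
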